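\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Semidefinite Descriptions of Convex Sets\\ with Tractable Support Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One can optimize efficiently over a convex set that has a small semidefinite description. We prove a converse in every fixed dimension. Suppose that a Boolean circuit of size $s$ computes the support function of a convex set $K\subseteq[-1,1]^d$ to $n$ bits. Then $K$ has a semidefinite relaxation of size $C_d\,s^{O(1)}/\delta^2$ whose error is $O_d(2^{-n})$ for all but a fraction $\delta$ of the linear objectives. The exponents do not depend on $d$, and no algebraic structure or smoothness is assumed. Linear programs achieve the same with size quasi-polynomial in $s$. For smooth and positively curved sets no objective has to be excluded. In the $L_p$ metrics used for fitting convex sets to support function data, this determines the approximation power of semidefinite descriptions up to polynomial factors, a question raised by Soh and Chandrasekaran. The proof combines a hierarchy of affine rescalings of the support function with a low-rank measure of distance between bit strings that no small circuit can more than double, and for which this bound has a short certificate.
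\end{abstract}

\section{Introduction}

We study which compact convex sets are well approximated by small semidefinite programs. A compact convex set $K\subset\R^d$ is determined by its support function
\[
h_K(u):=\sup_{x\in K}\ip{x}{u}.
\]
A \emph{spectrahedral shadow of size $m$} is a set $\{\pi(w)\mid A(w)\succeq0\}$, where $\pi$ is an affine map to $\R^d$ and $A$ is an affine map to the symmetric $m\times m$ matrices. If $A$ takes diagonal values we speak of a \emph{polyhedral shadow}. These are the sets described by semidefinite and by linear programs with auxiliary variables. We compare sets in the metrics
\[
\rho_p(K,Q):=\Big(\int_{S^{d-1}}|h_K(u)-h_Q(u)|^p\,du\Big)^{1/p},
\]
where $du$ is the uniform probability measure on the sphere.

Soh and Chandrasekaran \cite{SC} fit semidefinite descriptions to noisy evaluations of $h_K$ in random directions. They show that their estimator converges to a best $\rho_2$ approximation of $K$ in the chosen family. They then ask for a theory of how well such families, and the feasible regions of semidefinite programs in general, approximate convex bodies. As they point out, following Barvinok \cite{Bar}, the underlying issue is whether semidefinite programs can stand in for general convex programs.

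There is an evident obstruction. A set with a small semidefinite description has a support function that is easy to compute, so only sets close to computationally tractable ones can be approximated. The difficulty lies in the other direction. An algorithm for $h_K$ may branch, round, and use the objective $u$ in any way. A semidefinite description is a single convex set, fixed before $u$ is known. In high dimension the two notions differ: one can optimize over the matching polytope in polynomial time, but it has no small linear description \cite{Rot17} and, by a recent result, no small semidefinite one \cite{OAI}. In fixed dimension there are convex semialgebraic sets with no exact semidefinite description of any size \cite{Sch}.

\subsection{Our Contributions}

We show that in fixed dimension, and for random objectives, computation is the only obstruction. Suppose that a circuit of size $s$ computes $h_K$ to accuracy $\epsilon$. Our main result (Theorem~\ref{thm:main}) gives a spectrahedral shadow $Q\supseteq K$ of size
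\[
C_d\,s^{c}\,\delta^{-2}
\]
such that $h_Q\le h_K+C_d\,\epsilon$ outside a set of directions of measure $\delta$. Here $c$ is an absolute constant. The accuracy enters only through $s$, so the size is polynomial in $\log(1/\epsilon)$ whenever $h_K$ is computable in polynomial time. The same theorem gives a polyhedral shadow with $s^{c\log s}$ in place of $s^c$.

\begin{example}
Let $K$ be a compact convex semialgebraic set defined over $\mathbb{Q}$. By quantifier elimination and binary search, $h_K$ is computable in polynomial time. Hence $K$ has semidefinite relaxations of size $\log^{O(1)}(1/\epsilon)$ that are $\epsilon$-accurate for $99\%$ of the objectives, whether or not it is a spectrahedral shadow.
\end{example}

\begin{example}
Fix $d$. Give the edges of a graph $d$ integer weights each, written in binary, and let $K\subset\R^d$ be the convex hull of the total weight vectors of the matchings. Then $K$ has a semidefinite relaxation, of size polynomial in the input length and in $\log(1/\epsilon)$, that is $\epsilon$-accurate for $99\%$ of the objectives. The same holds for every combinatorial problem with a linear objective that is solvable in polynomial time.
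\end{example}

We derive three further results. First, for smooth and positively curved sets there are no exceptional directions, and the approximation holds in Hausdorff distance (Theorem~\ref{thm:smooth}). Second, error $O_d(\epsilon)$ in $\rho_p$ is achieved with size $C_d\,s^c\epsilon^{-2p}$, and this has a converse (Corollary~\ref{cor:lp}). By comparison, a polytope needs about $\epsilon^{-(d-1)/2}$ vertices even to approximate a ball. Third, in fixed dimension linear programs can replace semidefinite programs at quasi-polynomial cost for most objectives (Corollary~\ref{cor:lin}).

The constants $C_d$ are large, and the results are of interest for fixed $d$. They concern arbitrary spectrahedral shadows, a larger family than the linear images of spectraplices used by the estimator of \cite{SC}. They assert that a description exists and do not address the cost of finding it.

\subsection{Related Work}

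\subsubsection{Approximation of General Convex Sets}
Dudley \cite{Dud} and Bronshteyn and Ivanov \cite{BI} showed that $O_d(\epsilon^{-(d-1)/2})$ facets, respectively vertices, suffice for Hausdorff error $\epsilon$. This order is optimal even in $\rho_1$; see \cite{Bro}. Barvinok and Veomett \cite{BV} survey approximation by tractable sets, and O'Reilly and Chandrasekaran \cite{OC} study approximation by largest eigenvalues of matrix pencils. In these general bounds the power of $1/\epsilon$ grows with the dimension. Barvinok \cite[Theorem~1.2]{Bar}, following Gouveia, Parrilo and Thomas, gives shadows that are exact for some of the objectives, namely the directions in which a lattice polytope has small width.

\subsubsection{Descriptions of Polylogarithmic Size}
Ben-Tal and Nemirovski \cite{BN} approximate the Euclidean ball by polyhedral shadows of size $O(d\log(1/\epsilon))$. Fawzi, Saunderson and Parrilo \cite{FSP} give small semidefinite approximations of the matrix logarithm. These constructions use symmetries or functional equations of the particular set. Ours needs only a circuit for the support function.

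\subsubsection{Circuits and Extended Formulations}
Rothvo\ss\ \cite{Rot13} and Bri\"et, Dadush and Pokutta \cite{BDP} showed that the coefficients of small descriptions can be rounded. Our converse is a version of their observation. In the other direction, the recent preprint \cite{VEF} obtains from efficient optimization over a polytope $P$ an identity $P+Q=R$ in which $Q$ and $R$ have small descriptions. This does not describe $P$ itself as a shadow. The closest predecessor of Section~\ref{sec:comp} is due to Hrube\v s \cite{Hru}. He showed that the matrix of Hamming distances between the accepted and the rejected inputs of a small circuit keeps a small nonnegative rank after some $\epsilon>0$ is subtracted from every entry. That $\epsilon$ may be exponentially small, whereas our argument needs a constant.

\subsubsection{Hierarchies of Caps}
Section~\ref{sec:geom} is modeled on the economic cap covering of B\'ar\'any and Larman \cite{BL} and on the hierarchy of Macbeath regions of Arya, da Fonseca and Mount \cite{AFM}. The idea of letting distant caps share the same auxiliary variables appears in the work of Kwan, Sauermann and Zhao \cite{KSZ} on random polytopes, which builds on work of Shitov. They use it at one scale to save a square root. We use it at all scales at once.

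\subsection{Outline}

Section~\ref{sec:prelim} develops the algebraic, computational and geometric tools. Section~\ref{sec:main} combines them and proves the results above. Section~\ref{sec:conc} lists some remaining questions.

\emph{Notation}: We write $B=[-1,1]^d$. For vectors in $\R^d$, $\|\cdot\|$ is the maximum norm and $|\cdot|$ is the Euclidean norm. The letter $c$ denotes absolute constants and $C_d$ denotes constants that depend only on $d$. Both may change from line to line. Circuits have arbitrary gates with at most two inputs, and their size counts inputs and gates. Logarithms are to base two.

\section{Setup and Preliminaries}\label{sec:prelim}

We work under the following assumptions, where $n\ge2$.
\begin{itemize}
\item[(A1)] The set $K\subseteq B$ is nonempty, compact and convex.
\item[(A2)] There is a circuit of size $s$ that, given $u\in 2^{-n}\Z^d\cap B$ in binary, outputs a binary number within $2^{-n}$ of $h_K(u)$.
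\end{itemize}
Note that $s\ge n$. The \emph{slack} of a point $x\in K$ in the direction $u$ is
\[
\Gamma(x,u):=h_K(u)-\ip{x}{u}\ \ge 0.
\]

\subsection{Algebraic Aspects}

A \emph{kernel} is a real function $P$ on a product $X\times Y$, and a \emph{rectangle} is a subset $X'\times Y'$. The \emph{psd rank} of $P$ is the least $m$ such that $P(x,y)=\operatorname{tr}(A_xA'_y)$ for positive semidefinite $m\times m$ matrices $A_x,A'_y$. The \emph{nonnegative rank} is defined in the same way with diagonal matrices, and it is at least the psd rank. We use the following elementary rules; see \cite{FGPRT} for background.
\begin{itemize}
\item[(R1)] Both ranks are subadditive under nonnegative linear combinations and submultiplicative under pointwise products. Neither increases under a substitution $P(f(x),g(y))$.
\item[(R2)] If $X\times Y$ is partitioned into rectangles, then each rank of $P$ is at most the sum of the corresponding ranks of its restrictions. A nonnegative kernel with $k$ distinct rows has nonnegative rank at most $k$.
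\item[(R3)] The psd rank of the pointwise square $P^2$ is at most the ordinary rank of $P$.
\item[(R4)] Suppose that $P(x,y)=g(y)+\ip{\alpha(x)}{f(y)}$ with $\alpha(x)\in[-1,1]^{k}$, and that $g(y)+\ip{\alpha}{f(y)}\ge0$ for all $\alpha\in[-1,1]^{k}$ and all $y$. Then $P$ has nonnegative rank at most $2^{k}$.
\end{itemize}
For (R4), write $\alpha(x)$ as a convex combination of the vertices of the cube. The next lemma is the easy half of the factorization theorem of \cite{Yan,GPT}.

\begin{lemma}\label{lem:lift}
Let $\cU\subseteq\R^d$ and $\epsilon\ge0$. Suppose that $\Gamma+\epsilon$ has psd rank (respectively, nonnegative rank) at most $m$ on $K\times\cU$. Then there is a spectrahedral (respectively, polyhedral) shadow $Q$ of size $m+2d$ such that $K\subseteq Q\subseteq B$ and $h_Q\le h_K+\epsilon$ on $\cU$.
\end{lemma}

\begin{proof}
Write $\Gamma(x,u)+\epsilon=\operatorname{tr}(A_xA'_u)$. The pairs $(x,A)$ such that $h_K(u)-\ip xu+\epsilon=\operatorname{tr}(AA'_u)$ for all $u\in\cU$ form an affine space. Impose $x\in B$ and $A\succeq0$, with $A$ diagonal in the polyhedral case, and project to $x$.
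\end{proof}

\subsection{Computational Aspects}\label{sec:comp}

We need a substitute for the kernel $\mathbf 1[v\ne v']$ on bit strings, which has exponential rank. The Hamming distance has small rank, but it can double at every layer of a circuit. The following kernel loses only a factor of two over the whole circuit.

\begin{proposition}\label{prop:kappa}
Let $t\ge N\ge2$. There is a kernel $\kappa$ on $\{0,1\}^N\times\{0,1\}^N$ with $\kappa(v,v)=0$ such that each of the following has psd rank at most $t^c$:
\begin{enumerate}
\item[(i)] $\kappa$ and $1-\kappa$;
\item[(ii)] $2\kappa(v,v')-\kappa(\Phi v,\Phi v')$, for every circuit $\Phi:\{0,1\}^N\to\{0,1\}^N$ of size at most $t$;
\item[(iii)] the restriction of $\kappa-\frac14$ to $X\times Y$, whenever some circuit of size at most $t$ accepts all of $X$ and rejects all of $Y$.
\end{enumerate}
There is also a choice of $\kappa$ for which all of these have nonnegative rank at most $t^{c\log t}$.
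\end{proposition}

The proof rests on an approximate equality test whose error bound has a short certificate. The construction makes the usual proofs of the Schwartz--Zippel lemma and of the hitting property of expander walks \cite{HLW} into factorizations.

\begin{lemma}\label{lem:eq}
Let $M\ge2$ and $0<\eta\le\frac14$. There is a kernel $E$ on $\{0,1\}^M\times\{0,1\}^M$, depending only on $v\oplus v'$ and with $E(v,v)=1$, such that the following have psd rank at most $(M/\eta)^c$: the kernels $E$ and $1-E$, and the restriction of $\eta-E$ to each rectangle $\{v_i=e,\ v'_i=1-e\}$ with $1\le i\le M$ and $e\in\{0,1\}$. There is also a choice of $E$ for which these have nonnegative rank at most $(M/\eta)^{c\log M}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
[Nonnegative rank]: Let $m$ be the least integer with $m^m\ge M$. Then $m\le 1+\log M$ and $m^m\le M^c$. Let $q$ be the power of two in $[m^2/\eta,\,2m^2/\eta)$. Choose $I\subseteq\F_q$ with $m$ elements, and identify the $M$ coordinates with points of $I^m$. Let $P_v$ be the polynomial over $\F_q$, of degree less than $m$ in each of $m$ variables, that takes the values $v$ at these points and vanishes on the rest of $I^m$.

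Fix a coordinate $i=(i_1,\dots,i_m)$. Let $\omega_k(v,v')$ be the fraction of the points $r\in\F_q^k$ with
\[
P_v(r,i_{k+1},\dots,i_m)\ne P_{v'}(r,i_{k+1},\dots,i_m).
\]
Then $\omega_0=\mathbf 1[v_i\ne v_i']$. The kernel $\omega:=\omega_m$ does not depend on $i$, and it depends only on $v\oplus v'$. Both $\omega$ and $1-\omega$ have nonnegative rank at most $q^{m+1}$.

The kernel $\omega_k-(1-m/q)\,\omega_{k-1}$ is the average over $r\in\F_q^{k-1}$ of
\[
\frac{\#\{\xi\in\F_q\mid p_v(\xi)\ne p_{v'}(\xi)\}}{q}-\Big(1-\frac mq\Big)\mathbf 1[p_v(i_k)\ne p_{v'}(i_k)],
\]
where $p_v(\xi)=P_v(r,\xi,i_{k+1},\dots,i_m)$. This expression is nonnegative, because distinct polynomials of degree less than $m$ agree at fewer than $m$ points. It has at most $q^m$ distinct rows. Summing over $k$ with weights $(1-m/q)^{m-k}$ shows that $\omega-(1-m/q)^m\omega_0$ has nonnegative rank at most $mq^{2m}$. Since $(1-m/q)^m\ge1-\eta$, the kernel $E=1-\omega$ has the required properties, with ranks at most $(2m^2/\eta)^{3m}$.

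[Psd rank]: Take $\omega$ from the first part with $\frac14$ in place of $\eta$. All the bounds above are then at most $M^c$. Let $V$ be the set of pairs $(r,\lambda)$, where $r\in\F_q^m$ and $\lambda:\F_q\to\F_2$ is $\F_2$-linear. Put
\[
\chi_{r,\lambda}(v,v')=\mathbf 1[\lambda(P_v(r))=\lambda(P_{v'}(r))].
\]
Each of these kernels has rank at most two. In this proof we give $\R^V$ the inner product that averages over $V$, with norm $\|\cdot\|_V$. Then $\|\chi\|_V^2=1-\omega/2$.

Let $\Pi$ be the transition matrix of an expander on $V$: a symmetric stochastic matrix with at most $c$ nonzero entries in each row, and with norm at most $\frac12$ on the orthogonal complement of the all-ones vector $\mathbf 1$. Such matrices exist in every size \cite{HLW}. Define vectors of kernels by $f_0=\mathbf 1$ and $f_{k+1}=\Pi(\chi f_k)$, where $\chi f_k$ is the entrywise product. Let $J$ be the least integer with $(7/8)^J\le\eta$, and put $E=\|f_J\|_V^2$. This kernel depends only on $v\oplus v'$, and $E(v,v)=1$. For $k\le J$ the entries of $f_k$ have rank at most $(2c)^J$, which is polynomial in $1/\eta$. So (R3) gives the bound for $E$.

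Write $f=f_k$ and $g=\chi f$. The entries of $\chi$ are $0$ or $1$, so $\|f\|_V^2=\|g\|_V^2+\|f-g\|_V^2$ and $\ip{\chi}{g}=\ip{\mathbf 1}{g}$. Hence
\begin{align*}
\|f_k\|_V^2-\|f_{k+1}\|_V^2&=\|f-g\|_V^2+\big(\|g\|_V^2-\|\Pi g\|_V^2\big),\\
\tfrac78\|f_k\|_V^2-\|f_{k+1}\|_V^2&=\tfrac78\|f-g\|_V^2+\big(\tfrac14\|g\|_V^2+\ip{\mathbf 1}{g}^2-\|\Pi g\|_V^2\big)\\
&\quad+\big(\|\chi\|_V^2\|g\|_V^2-\ip{\chi}{g}^2\big)+\tfrac12\big(\omega-\tfrac34\big)\|g\|_V^2 .
\end{align*}
The two brackets that contain $\Pi$ are positive semidefinite quadratic forms in $g$. The bracket that contains $\chi$ is a sum of squares by Lagrange's identity. So every term but the last is a sum of $M^c$ squares of kernels of rank $(M/\eta)^c$. On a rectangle $\{v_i=e,\,v'_i=1-e\}$, the last term is the product of such a sum with a kernel of nonnegative rank $M^c$. Summing the first identity over $k<J$ gives the bound for $1-E$. Summing the second with weights $(7/8)^{J-1-k}$ gives the bound for $(7/8)^J-E$, and hence for $\eta-E$.
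\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Take $E$ from Lemma~\ref{lem:eq} with $M=3t$ and $\eta=1/(10t)$. Put $\kappa=1-E$, and pad strings of length $N$ with zeros. This gives (i).

A \emph{step} is a map $g:\{0,1\}^M\to\{0,1\}^M$ that overwrites one coordinate by a function of at most two coordinates. Split the pairs $(v,v')$ into at most $64$ rectangles according to the values of $v$ and $v'$ in the coordinates that $g$ reads or writes. On a rectangle where these values agree we have $gv\oplus gv'=v\oplus v'$, and so
\[
\kappa(v,v')-(1-\eta)\kappa(gv,gv')=\eta\,\kappa(v,v').
\]
On each of the other rectangles some fixed coordinate differs, and we write
\[
\kappa(v,v')-(1-\eta)\kappa(gv,gv')=\big(\eta-E(v,v')\big)+(1-\eta)E(gv,gv').
\]
In both cases Lemma~\ref{lem:eq} bounds the rank of the right side.

Let $\Phi$ be a composition of $k\le5t$ steps. By telescoping, $\kappa(v,v')-(1-\eta)^k\kappa(\Phi v,\Phi v')$ obeys the claimed rank bound. Since $(1-\eta)^k\ge\frac12$, so does $2\kappa(v,v')-\kappa(\Phi v,\Phi v')$.

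A circuit as in (ii) is such a composition: evaluate its gates in the spare coordinates, copy the outputs to spare coordinates and then to the first $N$ coordinates, and reset the rest to zero. For (iii), let $\Phi$ evaluate the gates. On $X\times Y$, the strings $\Phi v$ and $\Phi v'$ have the values $1$ and $0$ in the output coordinate, and
\[
\kappa(v,v')-\tfrac14=\big(\kappa(v,v')-\tfrac12\kappa(\Phi v,\Phi v')\big)+\tfrac12\big(\eta-E(\Phi v,\Phi v')\big)+\big(\tfrac14-\tfrac\eta2\big).\qedhere
\]
\end{proof}

\subsection{Geometric Aspects}\label{sec:geom}

For $x\in K$, the directions in which $x$ has small slack form a convex set, which may be very thin. We rescale these sets to a standard shape using a discrete family of maps. We call a matrix \emph{unipotent} if it is lower triangular with unit diagonal. A \emph{chart} is an affine map $z:\R^d\to\R^d$ such that $(1,u)\mapsto(1,z(u))$ has matrix $U\operatorname{diag}(1,2^{k_1},\dots,2^{k_d})$, where $U$ is an integer unipotent matrix and the $k_i$ are nonnegative integers.

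\begin{lemma}\label{lem:chart}
There is an integer $R_0=R_0(d)$ such that every compact convex set $D\subseteq B$ with nonempty interior has a chart $z$ with $B\subseteq z(D)\subseteq R_0B$.
\end{lemma}

\begin{proof}
Put $r=(d+1)^{3/2}$. By John's theorem, some affine image of $D$ lies between the Euclidean balls of radii $r$ and $dr$ about the origin. Compose the map with an orthogonal map so that its linear part is lower triangular with positive diagonal. Then compose with a diagonal map with entries in $[1,2)$ so that the diagonal consists of powers of two. The image now lies between the balls of radii $r$ and $2dr$.

In homogeneous coordinates this map is $V\Delta$, with $V$ real unipotent and $\Delta=\operatorname{diag}(1,2^{k_1},\dots,2^{k_d})$. Integer column operations give $V=V_0U$, where $U$ is integer unipotent and $V_0$ is unipotent with entries in $[0,1]$. The affine map $V_0$ sends $B$ into the ball of radius $r$, and $V_0^{-1}$ has entries bounded by $C_d$. So $z=U\Delta$ has the required inclusions. Finally $k_i\ge0$, because $z^{-1}$ maps $B$ into $B$.
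\end{proof}

We fix three constants that depend only on $d$:
\[
R=16R_0,\qquad a=1+2dR,\qquad H=\text{the least power of two with }H\ge32a .
\]
The choice of $a$ ensures that $|\ip{\alpha}{(1,z)}|\le a$ for $\alpha\in[-1,1]^{d+1}$ and $\|z\|\le2R$. Let $L$ be the largest integer with $(d+1)H^L2^{-n}\le1$. Then $L\le n$ and $H^{-L}\le C_d2^{-n}$. We assume that $L\ge0$, since otherwise the theorems below hold with $Q=B$.

\begin{definition}
Let $0\le j\le L$. A \emph{frame of level $j$} is a $(d+2)\times(d+2)$ matrix
\[
T=U\operatorname{diag}(1,2^{k_1},\dots,2^{k_d},H^j),
\]
where $U$ is an integer unipotent matrix and the $k_i$ are nonnegative integers.
\end{definition}

A frame acts by $T(1,u,t)=\big(1,\ z_T(u),\ H^j(t-\ell_T(u))\big)$, where $z_T$ is a chart and $\ell_T$ is an affine function. Put $y(u)=(1,u,h_K(u))$, and define $G_T$ by
\[
Ty(u)=\big(1,\ z,\ G_T(z)\big),\qquad z=z_T(u),\quad u\in B,
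\]
with $G_T=+\infty$ outside $z_T(B)$. Thus $G_T$ is a convex function, namely $h_K$ seen in the frame $T$. We call $z_T^{-1}(B)$ the \emph{cell} of $T$.

\begin{lemma}\label{lem:finite}
Let $C\ge1$. Consider the matrices $T'T^{-1}$, for frames $T$ and $T'$, such that this matrix and its inverse have entries bounded by $C$. They lie in a finite set that depends only on $C$ and $d$.
\end{lemma}

\begin{proof}
Write $T'T^{-1}=U'\Delta U^{-1}$, with $\Delta$ diagonal and $U,U'$ integer unipotent. The entries of $\Delta$ are the diagonal entries of $T'T^{-1}$, so they are powers of two in $[1/C,C]$. Hence $2^{\lceil\log C\rceil}T'T^{-1}$ is an integer matrix with bounded entries.
\end{proof}

Rounding $u\in B$ and applying the circuit of (A2) gives $h_K(u)$ to within $(d+1)2^{-n}$. By the choice of $L$, this gives a value $\tilde G_T(z)$ within $1$ of $G_T(z)$. We put $\tilde G_T=+\infty$ where $G_T=+\infty$. We say that $T$ \emph{passes the test} if, at the points of the grid $H^{-1}\Z^d\cap2RB$,
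\begin{equation}\label{eq:test}
\tilde G_T\ge-a-1\ \text{ everywhere},\qquad \tilde G_T\le H-1\ \text{ where }\|z\|\le1,\qquad \tilde G_T\ge3H+1\ \text{ where }\|z\|\ge R .
\end{equation}
The test uses only $C_d$ evaluations, but by convexity it controls $G_T$ on all of $\R^d$.

\begin{lemma}\label{lem:test}
If $T$ passes the test, then
\begin{equation}\label{eq:G}
G_T\le H\ \text{ on }B,\qquad G_T\ge-2a\ \text{ on }\R^d,\qquad G_T(z)\ge H+\frac{H\|z\|}{2R}\ \text{ for }\|z\|\ge2R .
\end{equation}
Consequently, for $u\in B$ with $Ty(u)=(1,z,\tau)$ and for every $\alpha\in[-1,1]^{d+1}$,
\begin{equation}\label{eq:nearfar}
-3a\le(\alpha,1)\,Ty(u)\le2H\quad\text{if }\tau\le H,\qquad\qquad (\alpha,1)\,Ty(u)\ge16a\quad\text{if }\tau>H .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:G} holds at the vertices of $B$, and hence on $B$.

Let $\|z\|=2R$. The cube $\frac34z+\frac14B$ contains a grid point of norm at least $R$. Therefore $3H\le\frac34G_T(z)+\frac14H$, and in particular $G_T(z)\ge2H$. For $\lambda\ge1$, convexity gives $G_T(\lambda z)\ge\lambda G_T(z)-(\lambda-1)G_T(0)\ge(\lambda+1)H$. This is the third bound.

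Let $\|z\|\le2R$. The cube $(1-\frac1H)z+\frac1HB$ contains a grid point. Therefore $-a-2\le(1-\frac1H)G_T(z)+1$, which gives the second bound.

For \eqref{eq:nearfar}, note that $(\alpha,1)Ty(u)=\tau+\ip{\alpha}{(1,z)}$. If $\|z\|\le2R$, this is within $a$ of $\tau$, and both claims follow. If $\|z\|>2R$, then $\tau>H$, and the value is at least $H+H\|z\|/(2R)-1-d\|z\|\ge H-1$.
\end{proof}

Next we attach to each point of $K$ a sequence of frames, in which consecutive frames differ by one of boundedly many matrices.

\begin{lemma}\label{lem:path}
There is a finite set $\cW$ of matrices, depending only on $d$, with the following property. For each $x\in K$ and $0\le j\le L$ there are a frame $T_j(x)$ of level $j$ that passes the test and a row vector $\alpha_j(x)\in[-1,1]^{d+1}$ such that $T_0(x)=I$,
\begin{equation}\label{eq:alpha}
(\alpha_j(x),1)\,T_j(x)=H^j\,(0,-x,1),
\end{equation}
and $W_j(x):=T_j(x)T_{j-1}(x)^{-1}\in\cW$ for $j\ge1$.
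\end{lemma}

\begin{proof}
Let $D_j=\{u\in B\mid H^j\,\Gamma(x,u)\le H/2\}$. This is a compact convex neighborhood of the origin. We have $D_0=B$, and homogeneity in $u$ gives $D_j\subseteq D_{j-1}\subseteq HD_j$. Take $T_0=I$ and $\alpha_0=(0,-x)$, and let $z_0$ be the identity. For $j\ge1$ let $z_j$ be the chart that Lemma~\ref{lem:chart} gives for $D_j$. Write $-H^j\ip xu=\ip{\beta}{(1,z_j(u))}$ with $\beta\in\R^{d+1}$. Put $\alpha_j=\beta-\lfloor\beta\rfloor$ and
\[
T_j(1,u,t)=\big(1,\ z_j(u),\ H^jt+\ip{\lfloor\beta\rfloor}{(1,z_j(u))}\big).
\]
This is a frame, and it satisfies \eqref{eq:alpha}.

Let $u\in B$ and $z=z_j(u)$. By \eqref{eq:alpha}, $G_{T_j}(z)$ is within $a$ of $H^j\Gamma(x,u)$ when $\|z\|\le2R$. The number $H^j\Gamma(x,u)$ is nonnegative, and it is at most $H/2$ when $z\in B$, because $B\subseteq z_j(D_j)$. If it is at most $4H$, then $u/8\in D_j$, and so $z=8z_j(u/8)-7z_j(0)$ has norm at most $15R_0<R$. Hence on the grid we have $G_{T_j}\ge-a$ everywhere, $G_{T_j}\le H/2+a$ where $\|z\|\le1$, and $G_{T_j}\ge4H-a$ where $\|z\|\ge R$. So $T_j$ passes the test.

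The map $z_{j-1}\circ z_j^{-1}$ sends $B$ into $R_0B$. The map $z_j\circ z_{j-1}^{-1}$ sends $B$ into $z_j(HD_j)\subseteq2HR_0B$. This bounds all rows of $W_j$ and $W_j^{-1}$ except the last. By \eqref{eq:alpha},
\begin{equation}\label{eq:transition}
(\alpha_j(x),1)\,W_j(x)=H\,(\alpha_{j-1}(x),1),
\end{equation}
and this bounds the last rows as well. Lemma~\ref{lem:finite} provides $\cW$.
\end{proof}

Each $T_j(x)$ is an integer matrix and a product of at most $n$ elements of $\cW$. So we may fix a binary format for integer matrices, with $N$ bits in total and $9\le N\le C_dn$, in which all the $T_j(x)$ can be written. We identify such matrices with strings in $\{0,1\}^N$, and strings with integers less than $2^N$. A frame is \emph{admissible} if it fits this format and passes the test. For $u\in B$ define the list
\[
\cN_j(u)=\{T\text{ admissible of level }j\mid G_T(z_T(u))\le H\}.
\]
The number of admissible frames can be exponential in $n$. The next lemma shows that a typical list is nevertheless short.

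\begin{lemma}\label{lem:pack}
For each $j$, the average of $|\cN_j(u)|$ over $u\in B$ is at most $C_d$.
\end{lemma}

\begin{proof}
The cell of an admissible frame $T$ lies in $B$, because $G_T$ is finite on $B$. Call $z_T^{-1}(\frac12B)$ the \emph{core} of $T$. Suppose that two admissible frames $T,T'$ of level $j$ have a common point $u_0$ in their cores. Consider the affine function
\[
e(u)=H^j\big(\ell_T(u)-\ell_{T'}(u)\big)=G_{T'}(z_{T'}(u))-G_T(z_T(u)).
\]
By \eqref{eq:G}, we have $e\ge-2H$ on the cell of $T$, and $e(u_0)\le2H$. If $u$ lies in the cell of $T$, then so does $u'=(4u_0-u)/3$. Thus $e(u)=4e(u_0)-3e(u')\le14H$. It follows that $G_{T'}(z_{T'}(u))\le15H$, and so $\|z_{T'}(u)\|\le28R$ by \eqref{eq:G}.

Both $z_{T'}$ and $e$ are therefore bounded by $C_d$ on the cell of $T$. This says that $T'T^{-1}$ has entries bounded by $C_d$. The same holds for $TT'^{-1}$ by symmetry. By Lemma~\ref{lem:finite}, each point lies in at most $C_d$ cores, so the cores of level $j$ have total volume at most $C_d$.

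Finally, $T\in\cN_j(u)$ forces $\|z_T(u)\|\le2R$. The set of such $u$ has at most $(4R)^d$ times the volume of the core of $T$.
\end{proof}

\section{Main Results}\label{sec:main}

We first treat arbitrary convex sets, then smooth ones, and then the converse and its consequences.

\subsection{Relaxations That Are Tight for Most Objectives}

\begin{theorem}\label{thm:main}
Suppose that (A1) and (A2) hold, and let $0<\delta<1$. There is a spectrahedral shadow $Q$ of size at most $C_d\,s^c\delta^{-2}$ such that $K\subseteq Q\subseteq B$ and
\[
h_Q(u)\le h_K(u)+C_d2^{-n}
\]
for all $u\in S^{d-1}$ outside a set of measure at most $\delta$. There is also a polyhedral shadow of size at most $C_d\,s^{c\log s}\delta^{-2}$ with the same properties.
\end{theorem}

It helps to think of two parties, one holding $x$ and the other holding $u$. The first sends a short fingerprint of $T_j(x)$. The second looks it up in $\cN_j(u)$ and evaluates the slack in the frame that it finds. At the first level where $T_j(x)$ leaves the list, the slack is large compared with all finer scales. This surplus pays for the false matches that can occur afterwards, and the kernel $\kappa$ carries it from each level to the next.

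Put $\cM_0(u)=\cN_0(u)$. For $j\ge1$, let $\cM_j(u)$ consist of $\cN_j(u)$ and all admissible frames of level $j$ of the form $WT$, with $W\in\cW$ and $T\in\cN_{j-1}(u)$. By Lemma~\ref{lem:pack}, the average of $|\cM_j(u)|$ over $B$ is at most $C_d$.

\begin{proposition}\label{prop:fact}
Let $\varphi:\{0,1\}^N\to\{0,1\}^b$ have a circuit of size at most $N^4$, and let $\Lambda\ge N$. Let $\cU\subseteq B$ be such that, for all $u\in\cU$ and all $j$, at most $\Lambda$ elements of $\cM_j(u)$ have any given value of $\varphi$. Then the kernel $\Gamma+3aH^{-L}$ on $K\times\cU$ has psd rank at most $C_d4^b\Lambda^cs^c$ and nonnegative rank at most $C_d4^b\Lambda^cs^{c\log s}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:fact}]
[Fingerprints]: We hash in two stages, as in \cite{FKS}. Fix $u\in\cU$, a level $j$ and a value $\mu$. The product of the pairwise differences of the elements of $\cM_j(u)\cap\varphi^{-1}(\mu)$ has fewer than $N\Lambda^2\le\Lambda^3$ prime factors. So these elements are distinct modulo some prime $p_j(u,\mu)\le\Lambda^6$.

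Given $(x,u)$, put $\mu=\varphi(T_j(x))$ and $p=p_j(u,\mu)$. We say that a frame $T$ \emph{matches} $T_j(x)$ if $\varphi(T)=\mu$ and $T\equiv T_j(x)\pmod p$. At most one element of $\cM_j(u)$ matches $T_j(x)$. Let $\hat T_j$ be the matching element of $\cN_j(u)$, if there is one.

[Circuits]: For each $W\in\cW$ we use a circuit that computes $T\mapsto WT$ whenever the result fits the format. For each choice of $j,W,\mu,p$ and of a residue $\nu$ we also use a \emph{checking circuit}. It accepts $T$ exactly when $WT$ is an admissible frame of level $j$ with $\varphi(WT)=\mu$ and $WT\equiv\nu\pmod p$. The test \eqref{eq:test} takes $C_d$ copies of the circuit of (A2) and $C_d$ arithmetic operations on dyadic numbers with $C_ds$ bits. So all these circuits have size at most some $t$ with $N\le t\le C_ds^c$.

Let $\kappa$ be given by Proposition~\ref{prop:kappa} for this $t$. We treat the two ranks together. Call a kernel \emph{simple} if its psd rank is at most $C_ds^c$ in the first case, or if its nonnegative rank is at most $C_ds^{c\log s}$ in the second. The kernels in Proposition~\ref{prop:kappa} are simple.

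[Telescoping]: If $\hat T_j$ exists, define
\[
\sigma_j(x,u)=(\alpha_j(x),1)\,\hat T_j\,y(u),\qquad \kappa_j(x,u)=\kappa\big(T_j(x),\hat T_j\big).
\]
Otherwise put $\sigma_j=0$ and $\kappa_j=1$. Let $\Psi_j=\sigma_j+16a\,\kappa_j$. Since $h_K\le d\le H$ on $B$, we have $I\in\cN_0(u)$. Hence $\hat T_0=I$ and $\Psi_0=\Gamma$. Therefore
\begin{equation}\label{eq:tele}
\Gamma+3aH^{-L}=\sum_{j=1}^LH^{-j}\big(H\Psi_{j-1}-\Psi_j\big)+H^{-L}\big(\Psi_L+3a\big).
\end{equation}
As $L\le s$, it suffices by (R1) and (R2) to partition $K\times\cU$, for each term on the right, into $C_d4^b\Lambda^c$ rectangles on which that term is simple.

Fix $j\ge1$. First split according to $W=W_j(x)$ and the values of $\varphi$ at $T_{j-1}(x)$ and $T_j(x)$; these depend only on $x$. Next split according to the two primes, which now depend only on $u$. Then split according to the two residues, which now depend only on $x$. This gives at most $|\cW|\,4^b\Lambda^{24}$ rectangles. On each of them, the existence and the values of $\hat T_{j-1}$ and $\hat T_j$ depend only on $u$. Each rectangle also determines a checking circuit, which accepts $T_{j-1}(x)$ for all of its points $x$. Split once more on $u$, according to whether $\hat T_{j-1}$ exists, whether it is accepted, and whether $\hat T_j$ exists.

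By \eqref{eq:nearfar}, (R4) and Proposition~\ref{prop:kappa}(i), the kernels
\begin{equation}\label{eq:basic}
\sigma_i+3a,\qquad 2H-\sigma_i,\qquad \kappa_i,\qquad 1-\kappa_i\qquad\quad(i=j-1,\ j)
\end{equation}
are simple on every one of the resulting rectangles. The same splitting at level $L$ alone shows that the last term of \eqref{eq:tele} is simple on each piece. For the term $H\Psi_{j-1}-\Psi_j$ there are three cases.

\emph{Case 1: $\hat T_{j-1}$ does not exist, or it is rejected.} Then $\kappa_{j-1}-\frac14$ is simple. It is a positive constant if $\hat T_{j-1}$ does not exist, and Proposition~\ref{prop:kappa}(iii) applies otherwise. We have
\[
H\Psi_{j-1}-\Psi_j=H(\sigma_{j-1}+3a)+16aH\big(\kappa_{j-1}-\tfrac14\big)+(2H-\sigma_j)+16a(1-\kappa_j)+\big((a-2)H-16a\big).
\]
The constant at the end is positive, so this kernel is simple by \eqref{eq:basic}.

In the two remaining cases $\hat T_{j-1}$ is accepted. Then $T'=W\hat T_{j-1}$ lies in $\cM_j(u)$ and matches $T_j(x)$, and it is the only such frame. By \eqref{eq:transition},
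\begin{equation}\label{eq:same}
H\sigma_{j-1}=(\alpha_j(x),1)\,T'y(u).
\end{equation}

\emph{Case 2: $\hat T_{j-1}$ is accepted and $\hat T_j$ exists.} Then $\hat T_j=T'$, and \eqref{eq:same} gives $\sigma_j=H\sigma_{j-1}$. Hence
\[
H\Psi_{j-1}-\Psi_j=16a\Big(H\kappa\big(T_{j-1}(x),\hat T_{j-1}\big)-\kappa\big(WT_{j-1}(x),W\hat T_{j-1}\big)\Big).
\]
This is simple by Proposition~\ref{prop:kappa}(i) and (ii), since $H\ge2$.

\emph{Case 3: $\hat T_{j-1}$ is accepted and $\hat T_j$ does not exist.} Then $\Psi_j=16a$. The frame $T'$ is admissible and does not lie in $\cN_j(u)$, so the last coordinate of $T'y(u)$ exceeds $H$. By \eqref{eq:same},
\[
H\Psi_{j-1}-\Psi_j=\big((\alpha_j(x),1)\,T'y(u)-16a\big)+16aH\kappa_{j-1}.
\]
The first term is simple by \eqref{eq:nearfar} and (R4), and the second by \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le b<N$. Choose a polynomial of degree less than $N$ over $\F_{2^N}$ uniformly at random, and let $\varphi$ give the first $b$ bits of its value. This map has a circuit of size at most $N^4$, and its values at any $N$ distinct strings are independent and uniform. Let $\cU$ be the set of all $u\in B$ that satisfy the condition of Proposition~\ref{prop:fact} with $\Lambda=N$.

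By Markov's inequality, $|\cM_j(u)|>2^b$ holds on at most a fraction $C_d2^{-b}$ of $B$. For every other $u$, the probability that some $N$ elements of $\cM_j(u)$ have the same value of $\varphi$ is at most
\[
\binom{2^b}{N}2^{-b(N-1)}\le\frac{2^b}{N!}\le2^{-b},
\]
because $N!\ge4^N$ for $N\ge9$. Summing over $j$, we find a choice of $\varphi$ for which $\cU$ misses at most a fraction $C_dn2^{-b}$ of $B$. For $b=N$ we may take $\varphi$ to be the identity, and then $\cU=B$. So for every $\delta'\in(0,1)$ there is a choice with $2^b\le C_dn/\delta'$ for which $\cU$ misses at most a fraction $\delta'$ of $B$.

Proposition~\ref{prop:fact} and Lemma~\ref{lem:lift} give a shadow $Q$ with $K\subseteq Q\subseteq B$ and $h_Q\le h_K+3aH^{-L}$ on $\cU$. Let $\theta\in S^{d-1}$. If the segment from $\theta/2$ to $\theta$ meets $\cU$, then homogeneity gives
\[
h_Q(\theta)\le h_K(\theta)+6aH^{-L}\le h_K(\theta)+C_d2^{-n}.
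\]
The directions whose segments miss $\cU$ have measure at most $C_d\delta'$. Taking $\delta'=\delta/C_d$ and recalling that $n\le s$ gives the stated sizes.
\end{proof}

\subsection{Smooth Convex Sets}

Directions had to be excluded only because the lists $\cN_j(u)$ can be long. Bounds on the curvature rule this out. We say that $K$ is \emph{$\gamma$-curved} if for each $\theta\in S^{d-1}$ there is a point $x_\theta\in K$ with
\[
\gamma^{-1}|v-\theta|^2\le\Gamma(x_\theta,v)\le\gamma|v-\theta|^2\qquad\text{for all }v\in S^{d-1}.
\]
By Blaschke's rolling theorem, every convex body with a $C^2$ boundary of positive Gauss curvature is $\gamma$-curved for some $\gamma$.

\begin{theorem}\label{thm:smooth}
Suppose that (A1) and (A2) hold and that $K$ is $\gamma$-curved. Then $K$ is within Hausdorff distance $C_d2^{-n}$ of a spectrahedral shadow of size at most $Cs^c$, and of a polyhedral shadow of size at most $Cs^{c\log s}$. Both contain $K$, and $C$ depends only on $d$ and $\gamma$.
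\end{theorem}

\begin{proof}
Here $C$ denotes constants that depend on $d$ and $\gamma$. Let $u=\theta/2$ with $\theta\in S^{d-1}$, and put $r=H^{-j}$. We claim that $|\cN_j(u)|\le C$. Write points as $w=\lambda\theta+w^\perp$ with $w^\perp\perp\theta$. By homogeneity, $\Gamma(x_\theta,w)$ is within a factor $\gamma$ of $2(|w|-\lambda)$. Hence it is at least $|w^\perp|^2/C$ on $B$, and it is at most $Cr$ on the cylinder
\[
Z=\{w\mid|\lambda-\tfrac12|\le\tfrac14,\ |w^\perp|\le\tfrac14\sqrt r\}\subseteq B .
\]

Let $T\in\cN_j(u)$, and put $e_T(w)=\ip{x_\theta}{w}-\ell_T(w)$. For $w\in B$ we have $rG_T(z_T(w))=\Gamma(x_\theta,w)+e_T(w)$. So $e_T\ge-Cr$ on $Z$ by \eqref{eq:G}, and $e_T(u)\le Hr$. Since $e_T$ is affine and $Z$ is symmetric about $u$, it follows that $|e_T|\le Cr$ on $Z$. By \eqref{eq:G} again, $\|z_T\|\le C$ on $Z$.

The bound on $Z$ also gives $|e_T(w)|\le C(r+\sqrt r\,|w^\perp|)$ on $B$. On the cell of $T$ we have $\Gamma(x_\theta,w)\le Hr+|e_T(w)|$, and therefore $|w^\perp|\le C\sqrt r$. So the cell lies in $u+C(Z-u)$.

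Thus for any $T,T'\in\cN_j(u)$, both $z_{T'}$ and $H^j(\ell_T-\ell_{T'})=(e_{T'}-e_T)/r$ are bounded by $C$ on the cell of $T$. Lemma~\ref{lem:finite} now proves the claim. Apply Proposition~\ref{prop:fact} with $b=0$, $\Lambda=N+C$ and $\cU=\frac12S^{d-1}$, and then Lemma~\ref{lem:lift}.
\end{proof}

\subsection{The Converse and Its Consequences}

Assumption (A2) is necessary up to a polynomial, even when the description has arbitrary real coefficients.

\begin{proposition}\label{prop:conv}
Suppose that $K\subseteq B$ is the closure of a nonempty spectrahedral shadow of size $m$. Then (A2) holds for every $n$ with $s\le(m+n+d)^c$.
\end{proposition}

\begin{proof}
Choose a shadow $\{\pi(w)\mid A(w)\succeq0\}$ with closure $K$ and with $m$ as small as possible. If no $A(w)$ is positive definite, then the feasible matrices have a common kernel vector, and $m$ can be reduced. So some $A(w)$ is positive definite.

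Let $A_0$ and $\pi_0$ be the linear parts of $A$ and $\pi$. Since $K$ is bounded, $A_0(v)\succeq0$ implies $\pi_0(v)=0$. In particular we may assume that $A_0$ is injective. Suppose that $A_0(v)\succeq0$ for some $v\ne0$, and compress $A$ to the kernel of $A_0(v)$. This enlarges the feasible set. If the compression of $A(w)$ is positive definite, then $A(w+\lambda v)\succ0$ for large $\lambda$, and such points $w$ are dense in the enlarged set. So the closure of the shadow is unchanged, which contradicts the minimality of $m$. Hence the feasible set is compact.

After a translation and a congruence, $\det A(w)$ is maximized over the feasible set at $w=0$, and $A(0)=I$. The image of $A_0$ then consists of matrices of trace zero. Choose coordinates in which $A_0$ is an isometry for the Frobenius norm. There are at most $m^2$ coordinates. The feasible set contains the unit ball and lies in the ball of radius $m$, and so the coefficients of $\pi$ are at most $1$ in absolute value.

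The gauge of the feasible set is $\lambda_{\max}(-A_0(w))\ge|w|/m$. Changing each entry of $A_0$ by at most $\xi$ changes this gauge by at most $\xi m^2|w|$. So rounding $A_0$ and $\pi$ to $O(n+\log(2md))$ bits changes $h_K$ on $B$ by at most $2^{-n-1}$. The ellipsoid method \cite{GLS} solves the rounded problem to accuracy $2^{-n-1}$ in polynomial time. Fixing the rounded data in this algorithm gives the circuit.
\end{proof}

We can now describe the approximation power of semidefinite descriptions in the metrics $\rho_p$. The case $p=2$ measures the excess population loss in the regression model of \cite{SC}.

\begin{corollary}\label{cor:lp}
Let $K^\star\subseteq B$ be nonempty, compact and convex, let $1\le p<\infty$, and let $\epsilon=2^{-n}$.
\begin{enumerate}
\item[(i)] Suppose that $\rho_p(K^\star,K)\le\epsilon$ for some $K$ that satisfies (A1) and (A2). Then $\rho_p(K^\star,Q)\le C_d\,\epsilon$ for a spectrahedral shadow $Q\subseteq B$ of size at most $C_d\,s^c\epsilon^{-2p}$, and also for a polyhedral shadow of size at most $C_d\,s^{c\log s}\epsilon^{-2p}$.
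\item[(ii)] Suppose that $\rho_p(K^\star,Q)\le\epsilon$ for a spectrahedral shadow $Q\subseteq B$ of size $m$. Then $\rho_p(K^\star,K)\le\epsilon$ for some $K$ that satisfies (A1) and (A2) with $s\le(m+n+d)^c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} with $\delta=\epsilon^p$, and use $|h_Q-h_K|\le2\sqrt d$ in the exceptional directions. For (ii), apply Proposition~\ref{prop:conv} to the closure of $Q$.
\end{proof}

Combining Proposition~\ref{prop:conv} with the polyhedral part of Theorem~\ref{thm:main} gives an analog of the theorem of Ben-Tal and Nemirovski for arbitrary semidefinite descriptions.

\begin{corollary}\label{cor:lin}
Let $K\subseteq B$ be a nonempty compact spectrahedral shadow of size $m$, let $n\ge2$, and let $0<\delta<1$. There is a polyhedral shadow $Q\supseteq K$ of size at most $C_d\,(m+n)^{c\log(m+n)}\delta^{-2}$ such that $h_Q\le h_K+C_d2^{-n}$ outside a set of directions of measure at most $\delta$.
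\end{corollary}

\section{Conclusions and Future Directions}\label{sec:conc}

In fixed dimension and for random objectives, small semidefinite programs describe the same convex sets as small circuits, up to polynomial factors. We close with three questions.

\textbf{The exceptional directions.} The factor $\delta^{-2}$ arises because each term of \eqref{eq:tele} involves fingerprints at two levels. We have not shown that this dependence is optimal. It would be especially useful to know whether every tractable convex set in $\R^3$ can be approximated with no exceptional directions. The proof above does not give this, since the lists $\cN_j(u)$ grow exponentially with $j$ when $u$ is normal to the base of a circular cone.

\textbf{Dependence on the dimension.} We made no attempt to optimize $C_d$. Its true order of growth determines how fast the number of objectives in the matching example may grow with the size of the graph.

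\textbf{Finding the description.} The set $Q$ is defined by an affine space whose equations are indexed by $\cU$. An efficient construction of $Q$ from the circuit would turn any algorithm for $h_K$ into a semidefinite constraint that can be used inside a larger convex program.

\end{document}
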